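# Sharp Berry–Esseen rates for functionals of heavy-tailed moving averages

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a Lévy moving average with tail index $\beta$ and memory exponent $\alpha$, where $\alpha\beta>2$. We determine the optimal rate of normal approximation for $\sum_{t\le n}f(X_t)$ in the Kolmogorov and Wasserstein distances. For bounded smooth $f$ it is $n^{1-\alpha\beta/2}$, $n^{-1/2}\log n$ or $n^{-1/2}$, according as $\alpha\beta<3$, $\alpha\beta=3$ or $\alpha\beta>3$. This improves the Kolmogorov bound of Basse-O'Connor, Podolskij and Thäle throughout $2<\alpha\beta\le4$. For stable and many other driving processes, the same bounds hold for every bounded measurable $f$, and the method also covers power variations. We prove matching lower bounds and find the exact leading term when $\alpha\beta\le3$.

## 1. Introduction and results

Let $L$ be a two-sided Lévy process with no Gaussian part and Lévy measure $\nu(dx)=\kappa(x)dx$. Suppose that
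$$X_t=\int_{-\infty}^t g(t-s)\,dL_s$$
is well defined. Throughout, $0<\beta<2$ and
$$\kappa(x)\le K|x|^{-1-\beta},\qquad g\in L^\beta(0,\infty),\qquad g(x)=O(x^{-\alpha})\ \ (x\to\infty),\qquad a:=\alpha\beta>2. \tag{A}$$
For a Borel function $f$ put
$$S_n=\sum_{t=1}^n\big(f(X_t)-Ef(X_t)\big),\qquad v_n^2=\frac{\operatorname{Var}S_n}{n},\qquad v^2=\sum_{j\in\mathbb Z}\operatorname{Cov}(f(X_0),f(X_j)).$$
Let $\Phi$ be the standard normal distribution function and $\Delta_n(x)=P(S_n\le xv_n\sqrt n)-\Phi(x)$. The Kolmogorov and Wasserstein distances from the standardised sum to the normal law are $d_K=\|\Delta_n\|_{L^\infty}$ and $d_W=\|\Delta_n\|_{L^1}$.

### Previous results

For stable $L$ and bounded measurable $f$, the central limit theorem is due to Hsing [8] and Pipiras and Taqqu [11]. Basse-O'Connor, Podolskij and Thäle [2, Theorem 1.1] obtained the rates below. They assume $f\in C_b^2$, $v>0$, and a slightly stronger form of (A). They conjectured that their $n^{-1/2}$ bounds are optimal.

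| Range | $d_W$ in [2] | $d_K$ in [2] | $d_K$ and $d_W$ here (optimal) |
|---|---|---|---|
| $2<a<3$ | $n^{(2-a)/2}$ | $n^{(2-a)/4}$ | $n^{(2-a)/2}$ |
| $a=3$ | $n^{-1/2}\log n$ | $n^{-1/4}$ | $n^{-1/2}\log n$ |
| $3<a<4$ | $n^{-1/2}$ | $n^{(2-a)/4}$ | $n^{-1/2}$ |
| $a=4$ | $n^{-1/2}$ | $n^{-1/2}\log n$ | $n^{-1/2}$ |
| $a>4$ | $n^{-1/2}$ | $n^{-1/2}$ | $n^{-1/2}$ |

The closest later results are the following.

- Azmoodeh, Ljungdahl and Thäle [1] obtained the Wasserstein rates of [2] in several dimensions, for $C_b^2$ functions and a smooth test metric.
- Trauthwein [14] and Trauthwein and Yukich [15] refined the second-order Poincaré inequalities on which [2] rests. The bounds of [15] use fourth moments. For compound Poisson sums with $2+\delta$ moments, [14] gives the Kolmogorov exponent $\delta/(2+\delta)$. The analogous rate here would be $n^{2/a-1}$, which is slower than ours for all $2<a<4$.
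- Jirak [9, Theorem 2.2] proved the rate $n^{-1/2}$ for functions of i.i.d. sequences when $\sum_r r^{1/2}\sup_{l\ge r}\theta_l<\infty$, where $\theta_l$ is the $L^3$ effect of resampling the innovation at lag $l$. For bounded Lipschitz $f$ our model has $\theta_l=O(l^{-a/3})$, so this covers $a>9/2$.

I know of no earlier matching lower bounds for $2<a\le3$, and of no rates for discontinuous $f$ that are valid for all $a>2$.

### New results

We assume
$$|f(x+y)-f(x)|\le K(1+|y|^p)\quad(x,y\in\mathbb R),\qquad 0\le p<\beta/2,\quad p\ne1/\alpha. \tag{G}$$
The case $p=0$ means that $f$ is bounded. The function $|x|^p$ also satisfies (G). If $p=1/\alpha$, one may use any slightly larger exponent. We also assume **one** of the following.

- **(S)** $f\in C^2$, and $f'$ and $f''$ are bounded.
- **(N)** $g$ is not a.e. zero, and $|x|\kappa(x)\to\infty$ as $x\downarrow0$ or as $x\uparrow0$.

Condition (N) asks for no regularity of $f$. Its condition on $\kappa$ holds for every non-degenerate stable or tempered stable $L$ of index in $(0,2)$. Put
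$$q=\min(a,\beta/p)>2,\qquad r_n=\begin{cases}n^{1-q/2},&q<3,\\ n^{-1/2}\log n,&q=3,\\ n^{-1/2},&q>3.\end{cases}$$
For bounded $f$ we have $q=a$.

**Theorem 1.** *Assume (A), (G), and either (S) or (N). The series $v^2$ converges absolutely and $v_n\to v$. If $v>0$, there is a constant $C$ such that*
$$d_K+d_W\le Cr_n\qquad\text{for all }n\ge2\text{ with }v_n>0.$$

The case (S) with $p=0$ contains all the hypotheses of [2].

Let $E_k$ denote conditional expectation given the increments of $L$ up to time $k$. Put $P_k=E_k-E_{k-1}$ and
$$M=\sum_{l\ge0}P_0f(X_l),\qquad \mathcal K(x,y)=\Phi(x-y)-\Phi(x)+y\Phi'(x)-\tfrac{y^2}2\Phi''(x).$$
For explicit asymptotics we use the condition
$$p<1/\alpha,\qquad x^\alpha g(x)\to g_0,\qquad x^\beta\nu(\{y:\pm y>x\})\to\nu_\pm\qquad(x\to\infty). \tag{T}$$
Under (T), set $F_\infty(y)=Ef(X_0+y)$ and
$$\gamma_\pm=\int_0^\infty\big(F_\infty(\pm g_0z^{-\alpha})-F_\infty(0)\big)dz,\qquad \mu_\pm=\nu_+\max(\pm\gamma_+,0)^a+\nu_-\max(\pm\gamma_-,0)^a.$$

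**Theorem 2.** *Assume the hypotheses of Theorem 1, $v>0$ and $q\le3$. The following hold in both $L^1(\mathbb R)$ and $L^\infty(\mathbb R)$.*

*(i) $\Delta_n=\mathcal L_n+o(r_n)$, where $\mathcal L_n(x)=nE\,\mathcal K\big(x,M/(v_n\sqrt n)\big)$.*

*(ii) If (T) holds, then $\Delta_n/r_n\to\mathcal E$, where*
$$\mathcal E(x)=\begin{cases}\displaystyle \frac a{v^a}\int_0^\infty\big(\mu_+\mathcal K(x,y)+\mu_-\mathcal K(x,-y)\big)\frac{dy}{y^{1+a}},&a<3,\\[3mm] \displaystyle-\frac{\mu_+-\mu_-}{4v^3}\,\Phi'''(x),&a=3.\end{cases}$$

**Theorem 3.** *Assume (A). In each of the following cases $v>0$ and $d_K\asymp d_W\asymp r_n$ as $n\to\infty$.*

*(a) $a\le3$, $L$ is symmetric $\beta$-stable and $x^\alpha g(x)\to g_0\neq0$. The function $f$ is $\cos x$, or $|x|^p$ with $0<p<1/\alpha$, or, if $a<3$, any indicator $1_{(-\infty,u]}$.*

*(b) $L$ is symmetric $\beta$-stable, $g$ is not a.e. zero, and $f(x)=|x|^p$ with $\max(1/\alpha,\beta/3)<p<\beta/2$.*

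*(c) $a>3$, (N) holds, and $f(x)=\cos\lambda x+\cos2\lambda x$ with $\lambda$ sufficiently large.*

Part (c) confirms the conjecture of [2] in a strong form: the rate $n^{-1/2}$ is attained by a smooth $f$ in every model with $a>3$ satisfying (N).

For symmetric linear fractional stable noise with $0<H<1-1/\beta$ we have $a=1+\beta(1-H)$. By part (a), the exact Kolmogorov rate for $\cos$ and for the empirical distribution function is $n^{(1-\beta(1-H))/2}$. This is the square of the bound given in [2] for smooth $f$.

**Method and credit.** We use martingale projections, as in [8], and Lindeberg's method with Bolthausen's induction [4]. The third-order expansion follows ideas of Rio [12] and Dedecker and Rio [5]. Integration by parts in a jump size goes back to Bismut [3]. The term $\mathcal L_n$ is Hall's leading term [7] for i.i.d. copies of $M$, which is Gordin's approximating martingale difference [6]. Constants like $\gamma_\pm$ appear in Surgailis's stable limit theorems [13].

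The key point is that the martingale differences, and the projections of their conditional moments, have envelopes independent of the past. This remains true for discontinuous $f$.

**Conventions.** The positive constants $C,c,\epsilon$ may change from line to line. They depend only on $L,g,f$ and the exponents. The variable $Z$ is standard normal and independent of everything else, and $\|\cdot\|_2$ is the norm of $L^2(P)$. Note that $\alpha>1$.

## 2. Structure of the martingale

This section does not use $v>0$. In case (N), its constants depend on $f$ only through $K$ and $p$.

In case (N), an integer time shift lets us assume that $g$ is not a.e. zero on $(0,1)$. Fix an integer $l_0\ge1$ with $|g(x)|\le Cx^{-\alpha}$ for $x\ge l_0$. Put
$$\xi_k(l)=\int_{k-1}^kg(k+l-s)\,dL_s,\qquad k\in\mathbb Z,\ l\ge0.$$
The sequences $\xi_k$ are i.i.d., and $X_t=\sum_{l\ge0}\xi_{t-l}(l)$. We omit $k$ for a generic copy. Fix a $C^\infty$ probability density $\pi$ supported in $[1/2,1]$.

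**Lemma 4.** *Under (N), the process can be realised from i.i.d. blocks $(\zeta_k,\omega_k)$ so that*
$$\xi(l)=\xi'(l)+\zeta\psi(l),\qquad |\psi(l)|\le C(1+l)^{-\alpha}.$$
*Here $\xi'$ and $\psi$ are functions of $\omega$, while $\zeta$ has density $\pi$ and is independent of $\omega$. The variable $\Gamma=1+1/|\psi(0)|$ has all moments.*

*Proof.* Suppose $x\kappa(x)\to\infty$ as $x\downarrow0$; the other case is its mirror image. Record a jump of size $x$ at time $k-\theta$ as $(\theta,x)$. Choose a set $T\subset(0,1)$ of positive measure on which $|g(\theta)|\ge c$ and $|g(l+\theta)|\le C(1+l)^{-\alpha}$ for all $l\ge0$.

Put $\lambda_i=\|\pi\|_\infty^{-1}\inf_{0<x\le2^{-i}}x\kappa(x)$. Then $\lambda_i\to\infty$ and $\sum_{i\ge0}\lambda_i2^i\pi(2^ix)\le\kappa(x)$. The jumps can therefore be realised as a superposition of independent Poisson processes: a remainder, and layers $i\ge0$ with intensities $1_T(\theta)\lambda_i2^i\pi(2^ix)\,d\theta\,dx$.

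Layer $i$ consists of a Poisson number of points $(\theta_{ij},2^{-i}\zeta_{ij})$. The $\zeta_{ij}$ are i.i.d. with density $\pi$ and independent of all else. Let $I$ be the first nonempty layer, let $\zeta=\zeta_{I1}$, and let $\omega$ collect all the other variables. Then $\zeta$ has density $\pi$ and is independent of $\omega$.

The chosen jump contributes $\zeta\psi(l)$ to $\xi(l)$, where $\psi(l)=2^{-I}g(l+\theta_{I1})$. The other jumps and the deterministic compensation give $\xi'(l)$. Finally, $P(I>i)=\exp(-|T|\sum_{j\le i}\lambda_j)$ decays faster than any exponential. ∎

In case (S), take $\omega=\xi'=\xi$, $\psi=0$ and $\Gamma=1$. From now on $E_k$ conditions on the blocks up to $k$. By (4) below, this does not change $M$.

Let $\rho(y)=\min(|y|,|y|^p)$, which is subadditive. Put
$$\eta(l)=\min(1,|\xi(l)|),\qquad A=C_0\Big(1+\sum_{l\ge0}\rho(\xi'(l))\Big),$$
where $C_0\ge1$ is a large constant. The variable $A$ depends only on $\omega$.

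Let $J$ be the sum of $|x|$ over the jumps $x$ in the block with $|x|>1$. Let $J_y$ be the same sum over $1<|x|\le y$. The Poisson moment formula and Chebyshev's inequality give
$$EJ_y^2\le Cy^{2-\beta},\qquad P(J>y)\le Cy^{-\beta}. \tag{1}$$

**Lemma 5.** *For some $b>a/2$,*
$$\|\rho(\xi(l))\|_2\le C(1+l)^{-a/2},\qquad E\eta(l)\le C(1+l)^{-b},\qquad P(A>y)\le Cy^{-q}.$$
*If $p<1/\alpha$, then $A\le CJ^{1/\alpha}+A'$ with $P(A'>y)=o(y^{-a})$.*

*Proof.* For $l<l_0$, the Lévy measure of $\xi(l)$ has tail at most $Cy^{-\beta}\int|g|^\beta$. Separating its large and small jumps and arguing as in (1) gives $P(|\xi(l)|>y)\le Cy^{-\beta}$.

For $l\ge l_0$ we have $|\xi(l)|\le Cl^{-\alpha}(J+Z_l)$. Here $Z_l\ge0$ comes from the drift and the compensated small jumps, and each of its moments is bounded uniformly in $l$. Since $2p<\beta<2$,
$$E\rho(l^{-\alpha}J)^2\le Cl^{-a}\int_0^\infty y^{-\beta}\,d(\rho^2)(y)\le Cl^{-a}.$$
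This proves the first bound. For the second, use $\eta(l)\le|\xi(l)|^r$ with $\beta/2<r<\min(1,\beta)$, and take $b=\alpha r$.

For $x\ge1$, splitting the sum at $l=x^{1/\alpha}$ gives $\sum_{l\ge1}\rho(xl^{-\alpha})\le Cx^{\max(p,1/\alpha)}$. Hence
$$A\le C\Big(1+J^{\max(p,1/\alpha)}+\sum_{l<l_0}|\xi(l)|^p+\sum_{l\ge l_0}l^{-\alpha}Z_l\Big).$$
The last sum has all moments, and the remaining claims follow. ∎

If $q\ge3$, then $b>3/2$. If $q<3$, we decrease $b$ so that $q/2<b<3/2$. Put $q_*=\min(q,3)$ and fix $q'\in(2,q_*)$. By Hölder's inequality, $E[\Gamma A^{q'}]<\infty$.

### Projections

Define $F_0=f$ and $F_{l+1}(u)=EF_l(u+\xi(l))$. Every $F_l$ satisfies (G). Under (N), for $r=1,2$,
$$F_1^{(r)}(u)=E\Big[(-\psi(0))^{-r}\int\big(f(u+\xi'(0)+z\psi(0))-f(u+\xi'(0))\big)\pi^{(r)}(z)\,dz\Big],$$
which is bounded by $CE\Gamma^r$. Thus $F_l'$ and $F_l''$ are uniformly bounded for $l\ge1$. Under (S) this holds for all $l\ge0$. Call these indices *smooth*. For smooth $l$,
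$$|F_l(u+y)-F_l(u)|+|F_l'(u+y)-F_l'(u)|\le C\rho(y). \tag{2}$$
Set $m_l(u,y)=F_l(u+y)-F_{l+1}(u)$. For smooth $l$, (2) and Lemma 5 give
$$|m_l|+|\partial_um_l|\le C\big(\rho(y)+(1+l)^{-a/2}\big),\qquad|\partial_ym_l|\le C. \tag{3}$$
In all cases $|m_0(u,y)|\le C(1+\rho(y))$.

Let $U_k(l)=\sum_{j<k}\xi_j(k+l-j)$, the part of $X_{k+l}$ known at time $k-1$. Then $U_{k+1}(l)=U_k(l+1)+\xi_k(l+1)$ and
$$P_kf(X_{k+l})=m_l(U_k(l),\xi_k(l)),\qquad\|P_kf(X_{k+l})\|_2\le C(1+l)^{-a/2}. \tag{4}$$
By (G) and Lemma 5, $f(X_0)\in L^2$. Orthogonality of the projections gives, for $j\ge0$,
$$\operatorname{Cov}(f(X_0),f(X_j))=\sum_{l\ge0}E[P_0f(X_l)\,P_0f(X_{l+j})].$$
So the series $v^2$ converges absolutely, $v^2=EM^2$, and $v_n\to v$.

Fix $n$. For integers $j,k\le n$ put
$$M_k=P_kS_n,\qquad W_j=E_jS_n,\qquad Y_k=E_{k-1}M_k^2,\qquad\sigma_k^2=EM_k^2,\qquad\Sigma_j^2=EW_j^2.$$
Let $\bar M_k=\sum_{l\ge0}P_kf(X_{k+l})$, which has the law of $M$. For large $C_0$,
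$$|M_k|,|\bar M_k|\le A_k,\qquad\text{and}\qquad \|M_k-\bar M_k\|_2\le C(n-k+1)^{1-a/2}\ \text{ for }1\le k\le n. \tag{5}$$
With $R=\sqrt n\,r_n$, (4) also gives
$$\Sigma_0^2\le C\sum_{i\ge0}\Big(\sum_{l=i+1}^{i+n}l^{-a/2}\Big)^2\le C\Big(\sum_{i=1}^ni^{2-a}+n^{3-a}\Big)\le CR^2. \tag{6}$$

### Conditional moments depend regularly on the past

Let $\Psi$ be a function of finitely many coordinates of $u=(u_0,u_1,\dots)$, and let $e_l$ be the $l$th unit vector. Define
$$w_l(\Psi)=\sup_{u,\,y\ne0}\frac{|\Psi(u+ye_l)-\Psi(u)|}{\min(1,|y|)},\qquad[\Psi]=\sup|\Psi|+\sum_lw_l(\Psi).$$
Write $[Y]_k\le H$ if $Y=\Psi(U_k)$ for some $\Psi$ with $[\Psi]\le H$. Averaging translates does not increase $[\,\cdot\,]$. Hence $[Y]_k\le H$ implies $[E_{j-1}Y]_j\le H$ for $j\le k$.

**Lemma 6.** *Let $\phi\in C^1(\mathbb R)$, and put $\phi^*(t)=\sup_{[-t,t]}|\phi|+t\sup_{[-t,t]}|\phi'|$. If $\chi=\chi(\omega_k)\in[0,1]$ and $[Y]_{k+1}\le1$, then*
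$$\big[E_{k-1}(\chi\,\phi(M_k)\,Y)\big]_k\le CE[\chi\,\Gamma_k\,\phi^*(A_k)].$$

*Proof.* Write $Y=\Psi(U_{k+1})$ and $\Lambda=\{l\ge0:1\le k+l\le n\}$. The conditional expectation is $\Theta(U_k)$, where $\Theta(u)=E[\chi\,\Theta_\omega(u)]$ and
$$\Theta_\omega(u)=\int\phi\Big(\sum_{l\in\Lambda}m_l\big(u_l,\xi'(l)+z\psi(l)\big)\Big)\,\Psi\Big(\big(u_l+\xi'(l)+z\psi(l)\big)_{l\ge1}\Big)\,\pi(z)\,dz.$$
On the support of $\pi$, the argument of $\phi$ is bounded by $A$. By (3), its constants $w_l$, summed over smooth $l$, are at most $CA$. The product rule gives
$$\sup|\Theta_\omega|+\sum_{l\text{ smooth}}w_l(\Theta_\omega)\le C\phi^*(A).$$

It remains to bound $w_0$ in case (N). Substitute $y=u_0+z\psi(0)$. The only irregular term becomes $m_0=f(y+\xi'(0))-F_1(u_0)$, which is Lipschitz in $u_0$ for fixed $y$.

Everything else depends on $u_0$ only through $z=(y-u_0)/\psi(0)$. The sum of the $m_l$ over $l\ge1$ is $C$-Lipschitz in $z$, by (3) and $\sum_l|\psi(l)|\le C$. So are the factors $\Psi$ and $\pi$. The new integrand is therefore locally Lipschitz in $u_0$, with derivative bounded by
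$$C\,\Gamma\,\phi^*(A)\,|\psi(0)|^{-1}1_{\{1/2\le z\le1\}}.$$
Integrating in $y$ shows that $\Theta_\omega$ is $C\Gamma\phi^*(A)$-Lipschitz in $u_0$. Together with the bound on $\sup|\Theta_\omega|$, this bounds $w_0$. ∎

Taking first $\phi(y)=y^2$ and then $\phi(y)=y$, we obtain
$$[Y_k]_k\le C,\qquad[E_{j-1}(M_jY_k)]_j\le C\quad(j<k). \tag{7}$$

Now let $Y=\Psi(U_i)$ with $[\Psi]\le1$, and let $j=i-l<i$. Resampling block $j$ shows that
$$|P_jY|\le B:=\sum_{m\ge0}w_m(\Psi)\big(\eta_j(l+m)+E\eta(l+m)\big).$$
The variable $B$ depends only on block $j$. By Lemma 5 and Cauchy–Schwarz,
$$B\le2,\qquad EB\le Cl^{-b},\qquad E[BA_j]\le Cl^{-a/2}. \tag{8}$$
In particular,
$$|E[M_jY_k]|=|E[M_jP_jY_k]|\le C(k-j)^{-a/2}. \tag{9}$$
Put $c_k=\sum_{j<k}E[M_jY_k]$ if $q\ge3$, and $c_k=0$ if $q<3$. Then $|c_k|\le C$.

## 3. A smoothed expansion

Assume $v>0$ and let $n$ be large. By (5), $\sigma_k^2\le C$ for all $k$, and $\sigma_k^2\ge v^2/2$ for $1\le k\le n-C$. Hence $\Sigma_j^2\ge cj$ for $1\le j\le n$. Define
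$$G_j(x)=P(W_j\le x)-P(\Sigma_jZ\le x),\qquad\|G\|_{(N)}=\sup|G|+N^{-1/2}\int|G|,$$
$$D=R+\max_{1\le N\le n}\sqrt N\,\|G_N\|_{(N)}.$$
Then $1\le D<\infty$. Theorem 1 will follow from $D\le CR$.

Fix $1\le N\le n$ and $1\le\tau\le\sqrt N$. **No constant below depends on $n$, $N$ or $\tau$.** Write $\|\cdot\|=\|\cdot\|_{(N)}$. This norm always acts on the variable $x$. It is monotone and translation invariant, and it satisfies Minkowski's integral inequality.

Put $Q(s)=(s+D)/\sqrt N$. For all integers $j\le N$ and all $s>0$,
$$\|P(|W_j-x|\le s)\|\le CQ\big(s+\sqrt{N-j}\big). \tag{10}$$
Indeed, the integral part of the norm equals $2s/\sqrt N$. The supremum is bounded using the definition of $D$ if $j\ge N/2$, and by $1$ otherwise.

Let $h_s(w)=\Phi((x-w)/s)$, with derivatives taken in $w$. For $1\le r\le4$ we have $|h_s^{(r)}(w)|\le Cs^{-r}e^{-|x-w|/s}$. Hence
$$\sup_w\|h_s^{(r)}(w)\|\le Cs^{-r}(1+s/\sqrt N). \tag{11}$$
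Also, $\sup_{|y|\le t}e^{-|x-w-y|/s}=\int_0^\infty e^{-z}1_{\{|x-w|\le t+sz\}}dz$. So (10) gives, for $t\ge0$,
$$\Big\|E\sup_{|y|\le t}|h_s^{(r)}(W_j+y)|\Big\|\le Cs^{-r}Q\big(s+t+\sqrt{N-j}\big). \tag{12}$$

**Lemma 7.** *Let $i\le N$, $1\le s\le C\sqrt N$ and $N-i+1\le Cs^2$. Let $[Y]_i\le1$ and $r\in\{2,3\}$. Then*
$$\big\|\operatorname{Cov}\big(Y,h_s^{(r)}(W_{i-1})\big)\big\|\le\frac{CD}{s^r\sqrt N}\times\begin{cases}s^{q-2b},&q<3,\\1,&q\ge3.\end{cases}$$
*The covariance equals $\sum_{j<i}T_j$, where $T_j=E[P_jY\,h_s^{(r)}(W_{i-1})]$. If $q\ge3$, then*
$$\|T_j\|\le CDN^{-1/2}s^{-r}(i-j)^{-1-\epsilon}. \tag{13}$$

*Proof.* Write $h=h_s$ and $l=i-j$. The series representation follows from $Y-EY=\sum_{j<i}P_jY$. Since $E_{j-1}P_jY=0$,
$$T_j=E\big[P_jY\,\big(h^{(r)}(W_{i-1})-h^{(r)}(W_{j-1})\big)\big].$$
By (5), $E_j(W_{i-1}-W_j)^2\le l\,EA^2$. Let $\Pi\ge1$ be independent of everything, with $P(\Pi>y)=y^{-2}$ for $y\ge1$. By Chebyshev's inequality, given the blocks up to $j$, the variable $|W_{i-1}-W_{j-1}|$ is stochastically dominated by
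$$t=A_j+\|A\|_2\sqrt l\,\Pi. \tag{14}$$
The pair $(B,t)$ is independent of $W_{j-1}$, and $\sqrt{N-j+1}\le Cs+t$.

Fix a value of $t$. Apply (12) to $h^{(r+1)}$ if $t\le s$, and to $h^{(r)}$ if $t>s$. This gives
$$\Big\|E\sup_{|y|\le t}\big|h^{(r)}(W_{j-1}+y)-h^{(r)}(W_{j-1})\big|\Big\|\le\frac{C}{s^r\sqrt N}\big(t+D\min(1,t/s)\big). \tag{15}$$
Multiply by $B$, average over $(B,t)$, and use (8):
$$\|T_j\|\le\frac C{s^r\sqrt N}\Big(l^{-a/2}+l^{1/2-b}+\frac Ds\,l^{-a/2}+Dl^{-b}\min(1,\sqrt l/s)\Big).$$
If $q\ge3$, then $b>3/2$. This gives (13), and hence the claim.

If $q<3$, then $1<b<3/2$, and the sum over $l\le N$ is at most
$$Cs^{-r}N^{-1/2}\big(N^{3/2-b}+Ds^{2-2b}\big).$$
The sum over $l>N$ obeys the same bound, since $\|T_j\|\le Cs^{-r}l^{-b}$ by (8) and (11). Finally, $N^{3/2-b}\le CRs^{q-2b}$ and $s^{2-2b}\le s^{q-2b}$. ∎

For $0\le k\le N$ put
$$s_k^2=\tau^2+\sum_{i=k+1}^N\sigma_i^2\asymp\tau^2+N-k.$$
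Define the Taylor remainder
$$\mathcal R_s(w,y)=h_s(w+y)-h_s(w)-yh_s'(w)-\tfrac{y^2}2h_s''(w).$$
At step $k$, with $s=s_k$, call a term *negligible* if its norm is at most $CDN^{-1/2}s^{-2-\epsilon}$. Since $s^{3-q_*}\le CR\le CD$, we have $Q(s)\le CDN^{-1/2}s^{q_*-2}$. So every term of norm $O(s^{-q_*-\epsilon}Q(s))$ is negligible.

**Lemma 8.** *Let $1\le k\le N$ and $s=s_k$. Let $M_k^*$ be a copy of $M_k$ independent of all the blocks. Up to a negligible term,*
$$Eh_{s_k}(W_k)-Eh_{s_{k-1}}(W_{k-1})=E\mathcal R_s(W_{k-1},M_k^*)+\tfrac{c_k}2Eh_s'''(W_{k-1}).$$

*Proof.* Write $h=h_s$ and $W=W_{k-1}$. Expand $h_{s_{k-1}}(w)=Eh(w+\sigma_kZ)$ to third order. By (12), the remainder contributes $O(s^{-4}Q(s))$, which is negligible. Since $E_{k-1}M_k=0$, the left side equals, up to this error,
$$E\mathcal R_s(W,M_k)+\tfrac12\operatorname{Cov}(Y_k,h''(W)).$$

*Step 1: replacing $M_k$ by $M_k^*$.* Choose $\delta>0$ with $(3-q')(1+\delta)<1$, and let $\chi=1_{\{A_k\le s^{1+\delta}\}}$. For $|y|\le A_k$,
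$$|\mathcal R_s(w,y)|\le\int_{-A_k}^{A_k}|h'(w+z)|\,dz+A_k|h'(w)|+A_k^2|h''(w)|.$$
The variable $A_k$ is independent of $W$. By (12) and translation invariance, the event $\{\chi=0\}$ contributes a term of norm at most
$$Cs^{-2}Q(s)\,E[A^21_{\{A>s^{1+\delta}\}}]\le Cs^{-q-\delta(q-2)}Q(s).$$
This is negligible. The same bound holds for an independent copy of $(M_k,A_k)$.

Taylor's formula gives $\mathcal R_s(w,y)=\int h'''(w+z)\phi_z(y)\,dz$. Here $\phi_z(y)=\frac12(y-z)_+^2$ for $z>0$, and $\phi_z(y)=-\frac12(z-y)_+^2$ for $z<0$. The remaining error of the replacement is thus
$$\int\operatorname{Cov}\big(E_{k-1}[\chi\phi_z(M_k)],\,h'''(W+z)\big)\,dz.$$
We have $\phi_z^*(A)\le2A^21_{\{|z|\le A\}}$. By Lemmas 6 and 7, the norm of this integral is at most
$$CDN^{-1/2}s^{-3}E[\chi\Gamma_kA_k^3]\le CDN^{-1/2}s^{-3+(3-q')(1+\delta)},$$
which is negligible.

*Step 2: the covariance.* For $q<3$ it is negligible by (7) and Lemma 7. Let $q\ge3$. Write the covariance as $\sum_{j<k}T_j$, and put $l=k-j$ and $m=s^{1/4}$. By (13), the sum over $l>m$ is negligible.

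Let $l\le m$, and let $t$ be fixed. Applying (12) separately for $t\le s$ and $t>s$ gives
$$\Big\|E\sup_{|y|\le t}\big|h''(W_{j-1}+y)-h''(W_{j-1})-yh'''(W_{j-1})\big|\Big\|\le Ct^{3/2}s^{-7/2}Q(s).$$
Now use the domination (14), the bound $|P_jY_k|\le C$, and $Et^{3/2}\le Cl^{3/4}$. Up to an error of norm $Cl^{3/4}s^{-7/2}Q(s)$,
$$T_j=E\big[P_jY_k\,(W-W_{j-1})\,h'''(W_{j-1})\big]=E\big[E_{j-1}(M_jY_k)\,h'''(W_{j-1})\big].$$
The second equality uses $E_j(W-W_j)=0$. The errors sum to at most $Cs^{-3-1/16}Q(s)$, which is negligible.

By (7) and Lemma 7 with $i=j$, the last expression equals $E[M_jY_k]\,Eh'''(W_{j-1})$ up to norm $CDN^{-1/2}s^{-3}$. By (14) and (15), replacing $W_{j-1}$ by $W$ costs $CDN^{-1/2}s^{-3}\sqrt l$. These errors sum to at most $CDN^{-1/2}s^{-3+3/8}$, which is negligible.

Finally, by (9) and (12), adding the terms $E[M_jY_k]\,Eh'''(W)$ with $l>m$ costs $Cm^{1-a/2}s^{-3}Q(s)$. This too is negligible. ∎

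Let $\varphi_\tau$ be the density of $\tau Z$, and put $\bar s^2=\Sigma_N^2+\tau^2\ge cN$.

**Proposition 9.**
$$\Big\|G_N*\varphi_\tau-\sum_{k=1}^N\Big(E\mathcal R_{\bar s}(0,M_k)+\frac{c_k}2h_{\bar s}'''(0)\Big)\Big\|\le\frac{CD}{\tau^\epsilon\sqrt N}+C\min\Big(\frac R{\sqrt N},\frac{R^2}N\Big). \tag{16}$$

*Proof.* Telescoping gives
$$G_N*\varphi_\tau=Eh_{s_0}(W_0)-Eh_{s_0}(\Sigma_0Z)+\sum_{k=1}^N\big(Eh_{s_k}(W_k)-Eh_{s_{k-1}}(W_{k-1})\big).$$
Both $W_0$ and $\Sigma_0Z$ are centred. Expand $h_{s_0}$ about $0$, with a remainder of first or of second order. By (6) and (11), the first difference is bounded by the last term of (16).

Apply Lemma 8 to each summand, and then replace $W_{k-1}$ by $\Sigma_kZ$. We have
$$\|P(W_{k-1}\le x)-P(\Sigma_kZ\le x)\|\le CD/\sqrt k.$$
For $k\ge2$ this follows from the definition of $D$, together with $0\le\Sigma_k-\Sigma_{k-1}\le C$ and $\Sigma_k\ge c\sqrt k$. For $k=1$ it follows from (6).

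For $0\le r\le3$, integration by parts writes $Eh_s^{(r)}(W_{k-1}+z)-Eh_s^{(r)}(\Sigma_kZ+z)$ as the convolution of this difference with a kernel of $L^1$ norm $Cs^{-r}$. Use the integral form of $\mathcal R_s(w,y)$ when $|y|\le s$, and its definition when $|y|>s$. With $\vartheta(y)=\min(y^2,|y|^3)$, the replacement costs at most
$$CDk^{-1/2}\big(E\vartheta(A/s_k)+s_k^{-3}\big)\le CDk^{-1/2}s_k^{-q'}.$$
Since $Eh_{s_k}(\Sigma_kZ+w)=h_{\bar s}(w)$, we arrive at the sum in (16). Splitting at $k=N/2$, all the errors from the summands add up to at most
$$CD\sum_{k=1}^Nk^{-1/2}(\tau^2+N-k)^{-1-\epsilon/2}\le CDN^{-1/2}\tau^{-\epsilon}.\qquad∎$$

## 4. Proof of Theorem 1

We use a standard smoothing inequality. Let $G=F-H$, where $F$ is a distribution function and $H\in C^1$ satisfies $\|H'\|\le CN^{-1/2}$. Then
$$\|G\|\le2\|G*\varphi_\tau\|+C\tau/\sqrt N. \tag{17}$$
For the integral part, $\int|G-G*\varphi_\tau|$ is at most $\tau$ times the total variation of $G$. For the supremum, suppose $G(x)>0$. Monotonicity of $F$ gives
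$$(G*\varphi_\tau)(x+2\tau)\ge0.95\,G(x)-4\tau\sup|H'|-0.05\sup|G|.$$
If $G(x)<0$, argue symmetrically at $x-2\tau$. This proves (17).

By (11) and the tail bound for $A$, the sum in (16) has norm at most
$$CN\,E\vartheta(A/\sqrt N)+CN^{-1/2}\le CR/\sqrt N.$$
So (16) and (17) give, for $\tau^2\le N\le n$,
$$\sqrt N\,\|G_N\|_{(N)}\le C(R+\tau)+CD\tau^{-\epsilon}.$$
The same bound holds for $N<\tau^2$, because the left side is then at most $\sqrt N+2\Sigma_N\le C(\tau+R)$.

Choose a constant $\tau$ with $C\tau^{-\epsilon}\le1/2$ and maximise over $N$. This gives $D\le CR+D/2$, so $D\le CR$. Finally, $W_n=S_n$ and $\Sigma_n=v_n\sqrt n$, so
$$d_K+d_W\le C\|G_n\|_{(n)}\le Cr_n.$$
The finitely many small $n$ are covered by enlarging $C$. ∎

**From now on, take $N=n$ and $\tau=\sqrt{\log n}$.** Since $D\le CR$, the right side of (16) is then $o(r_n)$.

## 5. Proof of Theorem 2

**Part (i).** Since $q\le3$, the terms of (16) involving $c_k$ total $O(n^{-1/2})=o(r_n)$. By (11),
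$$\|\partial_y\mathcal R_{\bar s}(0,y)\|\le Cn^{-1}|y|\min(1,|y|/\sqrt n).$$
By (5), Cauchy–Schwarz and dominated convergence, replacing every $M_k$ by $\bar M_k$ in (16) costs at most
$$\frac Cn\sum_{i=1}^ni^{1-q/2}\,\big\|A\min(1,A/\sqrt n)\big\|_2=o(n^{1-q/2}).$$
Moreover, $nE\mathcal R_{\bar s}(0,M)=\mathcal L_n(\cdot/\Sigma_n)*\varphi_\tau$.

Apply (17) with $H=(\Phi+\mathcal L_n)(\cdot/\Sigma_n)$. This is allowed because the $L^1$ and $L^\infty$ norms of $\mathcal L_n'$ are at most $CnEM^2/\Sigma_n^2\le C$. Since $\tau/\sqrt n=o(r_n)$, part (i) follows.

Part (ii) needs the tails of $M$. The next lemma does not assume $v>0$.

**Lemma 10.** *Under (T), $y^aP(\pm M>y)\to\mu_\pm$ as $y\to\infty$.*

*Proof.* Let $\theta$ be uniform on $(0,1)$ and independent of everything. Let $M^x$ be the value of $M$ after adding to $L$ a jump of size $x$ at time $-\theta$. With $\Xi_l=U_0(l)+\xi_0(l)$, formula (4) gives
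$$M^x-M=\sum_{l\ge0}\big(F_l(\Xi_l+xg(l+\theta))-F_l(\Xi_l)\big). \tag{18}$$
We first show that
$$|x|^{-1/\alpha}M^x\to\gamma_\pm\quad\text{in probability as }x\to\pm\infty. \tag{19}$$

Condition on $\theta$. The terms with $l<l_0$ are $O(1+|x|^p)=o(|x|^{1/\alpha})$. We have $F_\infty(y)=EF_l(\Xi_l+y)$, and $\delta_l:=E\min(1,|\Xi_l|)\to0$ by Lemma 5. So for $l\ge l_0$, (2) gives $|F_\infty(y)-F_\infty(0)|\le C\rho(y)$ and
$$E\big|F_l(\Xi_l+y)-F_l(\Xi_l)-F_\infty(y)+F_\infty(0)\big|\le C\delta_l\,\rho(y).$$
Write $|x|^{-1/\alpha}\sum_{l\ge l_0}$ as an integral over $z>0$, with $l=\lceil z|x|^{1/\alpha}\rceil$. For fixed $z$ we have $xg(l+\theta)\to\pm g_0z^{-\alpha}$ and $\delta_l\to0$, and $F_\infty$ is continuous. The integrands are dominated by $C\rho(z^{-\alpha})$, which is integrable because $\alpha p<1<\alpha$. This proves (19).

Let $\mathcal N$ count the jumps in $(-1,0)$ of absolute size greater than $u$. Mecke's formula [10, Theorem 4.1] gives
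$$E[\mathcal N1_{\{M>y\}}]=\int_{|x|>u}P(M^x>y)\,\nu(dx).$$
Since $E(\mathcal N-1)_+\le Cu^{-2\beta}$, it follows that
$$P(M>y,\ \mathcal N\ge1)=\int_{|x|>u}P(M^x>y)\,\nu(dx)+O(u^{-2\beta}). \tag{20}$$

Take $u=\delta y^\alpha$, with $\delta>0$ small and fixed. By (19), for each $\epsilon>0$ the integrand lies, up to a uniform $o(1)$, between the indicators of
$$\{|x|^{1/\alpha}(\gamma_{\operatorname{sgn}x}-\epsilon)>y\}\qquad\text{and}\qquad\{|x|^{1/\alpha}(\gamma_{\operatorname{sgn}x}+\epsilon)>y\}.$$
By (T), the right side of (20) is therefore $(\mu_++o(1))y^{-a}$.

On $\{\mathcal N=0\}$ we have $J=J_u$. Lemma 5 and (1) give
$$P(|M|>y,\ \mathcal N=0)\le P(J_u>cy^\alpha)+o(y^{-a})\le(C\delta^{2-\beta}+o(1))\,y^{-a}.$$
Let $\delta\downarrow0$. The lower tail follows by replacing $f$ with $-f$. ∎

**Part (ii).** Here $q=a$. We have
$$\mathcal L_n(x)=n\sum_\pm\int_0^\infty\partial_y[\mathcal K(x,\pm y)]\,P(\pm M>\Sigma_ny)\,dy.$$
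The $L^1$ and $L^\infty$ norms of $\partial_y[\mathcal K(\cdot,\pm y)]$ are at most $C\min(y,y^2)$. The quantity $\Sigma_n^aP(\pm M>\Sigma_ny)$ is at most $Cy^{-a}$ and tends to $\mu_\pm y^{-a}$. For $a<3$, dominated convergence and an integration by parts give the stated limit.

For $a=3$, the ranges $y<1/\Sigma_n$ and $y>1$ contribute $O(n^{-1/2})$. In between,
$$\partial_y[\mathcal K(\cdot,\pm y)]=\mp\tfrac12y^2\Phi'''+O(y^3)$$
in both norms. Hence
$$\mathcal L_n=-\tfrac12(\mu_+-\mu_-)\,n\Sigma_n^{-3}\log(\Sigma_n)\,\Phi'''+o(r_n).$$
Since $\Sigma_n\sim v\sqrt n$, this is the claim. ∎

## 6. Proof of Theorem 3

Integration by parts and the identity $Ee^{-(Z+y)^2/2}=2^{-1/2}e^{-y^2/4}$ give
$$\int xe^{-x^2/2}\,\mathcal K(x,y)\,dx=2^{-1/2}\big(e^{-y^2/4}-1+y^2/4\big). \tag{21}$$
The right side is positive for $y\ne0$ and increases with $|y|$. So for $a<3$ we have $\mathcal E\ne0$ whenever $\mu_++\mu_->0$.

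**(a)** Here $\nu_+=\nu_->0$, and $X_0$ is symmetric stable.

- For $f=\cos$ we have $F_\infty(y)=\cos y\cdot E\cos X_0$. Hence $\gamma_+=\gamma_-<0$.
- For $f(x)=|x|^p$ and $y\ne0$,
$$F_\infty(y)-F_\infty(0)=c\int_0^\infty(1-\cos ty)\,E\cos(tX_0)\,t^{-1-p}\,dt>0.$$
Hence $\gamma_+=\gamma_->0$.
- For $f=1_{(-\infty,u]}$, the function $F_\infty$ is strictly decreasing. Hence $\gamma_\pm\ne0$.

In each case Lemma 10 shows that $M$ is not a.s. zero, so $v>0$. Theorem 2(ii) then applies with $\mathcal E\ne0$.

**(b)** Here $q=\beta/p<3$. After division by $|x|^p$, the $l$th term of (18) is bounded in absolute value by $|g(l+\theta)|^p$, and converges to it. Since $\alpha p>1$,
$$|x|^{-p}M^x\to\sum_{l\ge0}|g(l+\theta)|^p\qquad\text{a.s. as }|x|\to\infty.$$
The limit is positive with positive probability. Identities (18) and (20) do not use (T). Taking $u$ to be a large multiple of $y^{1/p}$ in (20) gives $P(M>y)\ge cy^{-q}$ for large $y$. Hence $v>0$, and by (21),
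$$\int xe^{-x^2/2}\mathcal L_n(x)\,dx\ge cnP(M>\Sigma_n)\ge cr_n.$$
The test function is bounded and integrable. So Theorem 2(i) gives the lower bound in both distances, and Theorem 1 gives the upper bound.

**(c)** Use the construction for case (N) with $p=0$. The variable $A$ and the constants of Section 2 then do not depend on $\lambda\ge1$.

Two integrations by parts in $\zeta$ give $|Ee^{i\lambda\xi(0)}|\le C\lambda^{-2}$. Hence $|F_l|+|F_l'|\le C/\lambda$ for $l\ge1$. By (4),
$$|M_k-f(X_k)|\le CA_k/\lambda,\qquad1\le k\le n.$$
The trigonometric polynomials $f^2$ and $f^3$ have constant terms $1$ and $3/4$. Also $EA^3<\infty$, because $a>3$. Therefore, uniformly in $1\le k\le n$,
$$|Y_k-1|\le C/\lambda,\qquad|EM_k^3-\tfrac34|\le C/\lambda.$$
Since $E[M_jY_k]=E[M_j(Y_k-1)]$, the first bound and (9) give
$$|c_k|\le C\sum_{l\ge1}\min(\lambda^{-1},l^{-3/2})\le C\lambda^{-1/3}.$$
For every sufficiently large $\lambda$, it follows that $v^2=\lim_nEY_1>0$, and that $EM_k^3+3c_k\ge1/2$ for all $1\le k\le n$. Fix such a $\lambda$.

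By (11) and dominated convergence, uniformly in $k$,
$$\big\|E\mathcal R_{\bar s}(0,M_k)-\tfrac16EM_k^3\,h_{\bar s}'''(0)\big\|\le Cn^{-3/2}E[A^3\min(1,A/\sqrt n)]=o(n^{-3/2}).$$
So (16) becomes
$$(G_n*\varphi_\tau)(x)=-\frac{\Phi'''(x/\bar s)}{6\bar s^3}\sum_{k=1}^n(EM_k^3+3c_k)+o(n^{-1/2})$$
in the norm $\|\cdot\|_{(n)}$, with $\bar s\sim v\sqrt n$. Convolution with $\varphi_\tau$ increases neither the $L^1$ nor the $L^\infty$ norm. Hence $d_K\ge cn^{-1/2}$ and $d_W\ge cn^{-1/2}$ for large $n$. Theorem 1 gives the matching upper bounds. ∎

## References

1. E. Azmoodeh, M. M. Ljungdahl, C. Thäle, *Multi-dimensional normal approximation of heavy-tailed moving averages*, arXiv:2002.11335.
2. A. Basse-O'Connor, M. Podolskij, C. Thäle, *A Berry–Esseén theorem for partial sums of functionals of heavy-tailed moving averages*, Electron. J. Probab. 25 (2020), no. 31; arXiv:1904.06065.
3. J.-M. Bismut, *Calcul des variations stochastique et processus de sauts*, Z. Wahrsch. Verw. Gebiete 63 (1983).
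4. E. Bolthausen, *Exact convergence rates in some martingale central limit theorems*, Ann. Probab. 10 (1982).
5. J. Dedecker, E. Rio, *On mean central limit theorems for stationary sequences*, Ann. Inst. H. Poincaré Probab. Statist. 44 (2008).
6. M. I. Gordin, *The central limit theorem for stationary processes*, Soviet Math. Dokl. 10 (1969).
7. P. Hall, *Rates of Convergence in the Central Limit Theorem*, Pitman, 1982.
8. T. Hsing, *On the asymptotic distributions of partial sums of functionals of infinite-variance moving averages*, Ann. Probab. 27 (1999).
9. M. Jirak, *Optimal nonuniform Berry–Esseen bound with sharp weak dependence*, arXiv:2612.00524.
10. G. Last, M. Penrose, *Lectures on the Poisson Process*, Cambridge University Press, 2017.
11. V. Pipiras, M. S. Taqqu, *Central limit theorems for partial sums of bounded functionals of infinite-variance moving averages*, Bernoulli 9 (2003).
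12. E. Rio, *Sur le théorème de Berry–Esseen pour les suites faiblement dépendantes*, Probab. Theory Related Fields 104 (1996).
13. D. Surgailis, *Stable limits of empirical processes of moving averages with infinite variance*, Stochastic Process. Appl. 100 (2002).
14. T. Trauthwein, *Quantitative CLTs on the Poisson space via Skorohod estimates and $p$-Poincaré inequalities*, arXiv:2212.03782.
15. T. Trauthwein, J. E. Yukich, *Second-order Poincaré inequalities and localization on the Poisson space*, arXiv:2605.23292.
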